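\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\FK}{\mathcal{FK}}
\newcommand{\BV}{\mathfrak B}
\newcommand{\hB}{\widehat{\mathfrak B}}
\newcommand{\fL}{\mathsf L}
\newcommand{\fM}{\mathsf M}
\newcommand{\fN}{\mathsf N}
\newcommand{\fP}{\mathsf P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ch}{\operatorname{ch}^{\bullet}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
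\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Symmetry of modules over finite quantum groups]{On the symmetry of simple and projective modules over finite quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be the Drinfeld double of $\BV(V)\#\ku G$, where $\BV(V)$ is a finite-dimensional Nichols algebra over a finite group $G$. Vay asked whether the simple $\D$-modules have palindromic Hilbert series, and whether their lowest weights are obtained from their highest weights by a braided autoequivalence of the category of $\D(G)$-modules. We show that both statements fail in general. We prove that both hold whenever the Nichols algebra of each simple summand of $V$ has a central extension by an invariant primitive element. In that case a finite Weyl group acts on the weights, the characters of the simple modules are invariant, and so are the multiplicities of the Verma modules in the projective modules. The autoequivalences come from deformations of Nichols algebras, which we prove to be Azumaya algebras. The theorem applies to the Fomin--Kirillov algebras $\FK_3$, $\FK_4$, $\FK_5$ and to the known examples over affine racks with constant cocycle.
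\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional simple module over a semisimple Lie algebra looks the same when it is turned upside down. Its character is invariant under the Weyl group, and the longest element carries its highest weight to its lowest weight. We investigate this symmetry for the Drinfeld double $\D$ of the bosonization $\BV(V)\#\ku G$, where $G$ is a finite group and $\BV(V)$ is a finite-dimensional Nichols algebra. The weights are now the simple modules over $\D(G)$, the Drinfeld double of $G$. Each weight $\lambda$ gives a Verma module $\fM(\lambda)$ with simple head $\fL(\lambda)$ \cite{PV}, and the projective cover $\fP(\lambda)$ of $\fL(\lambda)$ has a standard filtration governed by the BGG Reciprocity \cite{V1}. The simple modules are graded,
\[
\fL(\lambda)=\fL(\lambda)_0\oplus\dots\oplus\fL(\lambda)_{b_\lambda},\qquad \fL(\lambda)_0=\lambda,
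\]
and the last component is another weight $\overline\lambda$, the lowest weight. The bijection $\lambda\mapsto\overline\lambda$ determines the duals of the simple and projective modules, and the first term of their standard filtrations. Vay asked the following \cite[Questions 5.5 and 5.6]{V2}.

\begin{enumerate}
\item[(A)] Is the Hilbert series of $\fL(\lambda)$ palindromic?
\item[(B)] Is $\lambda\mapsto\overline\lambda$ induced by a braided autoequivalence of the category of $\D(G)$-modules?
\end{enumerate}

Both answers are positive for the Fomin--Kirillov algebra $\FK_3$ over $\Sn_3$, by the explicit description of the simple modules in \cite{PV}. Ferreira and Garc\'ia Iglesias \cite{FG} have recently obtained positive answers for the $72$-dimensional Nichols algebra of the tetrahedron rack, by calculating its $56$ simple modules with a computer. They record both questions as open in general. Our first result is negative.

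\begin{enumerate}
\item[(I)] The answer to (A) and (B) is no for $\FK_3$ over $\Sn_3\times C_3$. There is a simple module with Hilbert series $1+3t+2t^2$.
\end{enumerate}

Thus the answer depends on the group and not only on the braiding. We call a simple Yetter--Drinfeld module $U$ \emph{deformable} if $\BV(U)$ is the quotient of a pre-Nichols algebra by one non-zero central primitive element, which is $G$-invariant and of trivial $G$-degree. The model is $\ku[x]\to\ku[x]/(x^n)$ for the Taft algebra. It suffices that the defining relations of highest degree include one that is invariant and of trivial $G$-degree (Lemma \ref{le:criterion}). Our main results assume that \emph{every simple summand of $V$ is deformable}.

\begin{enumerate}
\item[(II)] The answer to (A) and (B) is yes. More precisely, there is a braided autoequivalence $\pi$ such that, for all $\lambda$ and $d$,
\[
\fL(\lambda)_{b_\lambda-d}\simeq\pi\bigl(\fL(\lambda)_d\bigr).
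\]
\item[(III)] A finite Weyl group $W$ acts on the weights, each element being induced by a braided autoequivalence. The graded characters of the simple modules are $W$-invariant up to a shift, and $\pi$ corresponds to the longest element.
\item[(IV)] There is a dot action of $W$ such that $[\fP(\mu):\fM(w\cdot\lambda)]=[\fP(\mu):\fM(\lambda)]$ for all $w\in W$.
\end{enumerate}

The hypothesis concerns only the Nichols algebras of the simple summands and is easy to check. We verify it, over the usual groups, for the known Nichols algebras over indecomposable racks of dimensions
\[
12,\quad 72,\quad 576,\quad 1280,\quad 326592,\quad 8294400,
\]
and for the rank two algebra of dimension $80621568$ from \cite{HV1}. For $\FK_5$ over $\Sn_5$ we obtain $\overline\lambda=\lambda$ for every weight. One known algebra over an indecomposable rack, of dimension $5184$, is not settled here; see Remark \ref{rem:5184}. We do not claim that the hypothesis is necessary.

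\

The proofs do not compute any simple module. Suppose that $V$ is simple, and let $A$ be the deformation of $\BV(V)$ obtained by setting the central element equal to $1$. Every $A$-bimodule carries two adjoint actions of $V$, one for the braiding and one for its inverse. Both factor through $\BV(V)$, so both are nilpotent. This forces the simple quotients of $A$ to be Azumaya algebras in the category of $\D(G)$-modules. Using that $V$ is simple, we deduce that $A$ itself is Azumaya (Theorem \ref{teo:azumaya}). Hence it defines a braided autoequivalence $\pi$. Next, $A\ot\lambda$ is a $\D$-module whose only highest weight is $\lambda$ and whose only lowest weight is $\pi(\lambda)$. Looking at a simple submodule, we find $\overline\lambda=\pi(\lambda)$ (Theorem \ref{teo:lowest}). In higher rank, this says that the reflections of \cite{AHS} are induced by autoequivalences, and (II)--(IV) follow.

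Several ingredients come from earlier work. Algebras such as $A$ are the cleft objects used to construct liftings \cite{AAGMV,GV}, and the adjoint action on them is the Miyashita--Ulbrich action \cite{DT}. The passage from Azumaya algebras to autoequivalences is due to \cite{VZ,ENO,DN}. Equivalences attached to reflections were studied in \cite{BLS}. Result (IV) is the analogue of a theorem of Humphreys on baby Verma modules \cite{Hu}.

We mention two by-products. First, the algebra $A$ is always semisimple; in some small examples this was found by direct calculation in \cite{HV2}. Second, (IV) explains why two different Verma modules for $\FK_3$ have the same composition factors, which was observed in \cite{V1} as an obstacle to ordering the weights.

\

Section \ref{sec:prelim} fixes the notation and states the results that we use. Section \ref{sec:def} treats a simple $V$. We prove (II)--(IV) in Section \ref{sec:char}. Section \ref{sec:ex} contains (I) and the examples.

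\section{Preliminaries}\label{sec:prelim}

The field $\ku$ is algebraically closed of characteristic zero. Let $\cC$ be the braided fusion category of finite-dimensional Yetter--Drinfeld modules over $G$, that is, of $\D(G)$-modules. Its braiding is $c(x\ot y)=g\cdot y\ot x$ for $x$ of $G$-degree $g$. We write $\Lambda$ for the set of its simple objects, called \emph{weights}, $\varepsilon$ for the unit object and $K$ for the Grothendieck ring. Tensor autoequivalences of $\cC$ preserve dimensions, since these are Frobenius--Perron dimensions.

We fix $V=V_1\oplus\dots\oplus V_\theta\in\cC$, with each $V_i$ simple, such that $\BV=\BV(V)$ is finite-dimensional. In particular $V_i\not\simeq\varepsilon$. The component of maximal degree $n_{top}$ of $\BV$ is a one-dimensional weight $\lambda_V$, and
\begin{equation}\label{eq:poincare}
\BV^d(V^*)\simeq\BV^d(V)^*\simeq\lambda_V^*\ot\BV^{n_{top}-d}(V).
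\end{equation}
The component $\partial:\BV\to V\ot\BV$ of the comultiplication has kernel $\ku1$. We refer to \cite{HS} for these facts.

\subsection{Modules}
A $\D$-module is the same as a Yetter--Drinfeld module over $\BV$ in $\cC$. By the presentation of $\D$, see \cite{PV} or \cite[\S2.3]{FG}, this is an object $\fN\in\cC$ with a left action and a left coaction of $\BV$ whose components of degree one,
\[
f:V\ot\fN\to\fN\qquad\text{and}\qquad e:\fN\to V\ot\fN,
\]
satisfy
\begin{equation}\label{eq:cross}
e\circ f=\id-c_{\fN,V}\,c_{V,\fN}+(\id\ot f)(c_{V,V}\ot\id)(\id\ot e).
\end{equation}
We write $\fN^{f}$ for the largest subobject annihilated by $V$.

\subsection{Verma, simple and projective modules}
The following facts are proved in \cite{PV}. The Verma module $\fM(\lambda)$ is $\BV\ot\lambda$, with $\BV$ acting by multiplication and $e(1\ot\lambda)=0$. Each of its non-zero submodules contains $\BV^{n_{top}}\ot\lambda$. Its head $\fL(\lambda)$ is simple, and these are all the simple modules. We have $\lambda\subseteq\ker e$ and $\overline\lambda\subseteq\fL(\lambda)^f$ in $\fL(\lambda)$, and $\fL(\lambda)/V\fL(\lambda)\simeq\lambda$.

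We grade by $\Z^\theta$, placing $V_i$ in degree $\alpha_i$ and the highest weight in degree $0$. This is opposite to the sign convention of \cite{V1}. A subscript $d\in\Z$ refers to the total degree. The \emph{graded character} of a graded object is $\ch\fN=\sum_\beta\fN_\beta\,t^\beta\in K[\Z^\theta]$. Since $\ch\fL(\mu)$ is $\mu$ plus terms of higher degree, these characters are linearly independent over $\Z[\Z^\theta]$. Therefore the graded composition multiplicities are the unique polynomials $p_{\lambda,\mu}$ with
\begin{equation}\label{eq:decomp}
\ch\fM(\lambda)=\sum_{\mu\in\Lambda}p_{\lambda,\mu}\,\ch\fL(\mu).
\end{equation}

From \cite{V1} we use three results. The BGG Reciprocity $[\fP(\mu):\fM(\lambda)]=[\fM(\lambda):\fL(\mu)]$ holds. A simple Verma module is projective and injective. Finally, $\fP(\mu)$ is the injective hull of $\fM(\lambda_V^*\ot\overline\mu)$, and $\fP(\mu)^*\simeq\fP(\overline\mu^{\,*})$.

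\subsection{Reflections}
Let $M=(M_j)_j$ be a finite tuple of weights, and give $M_j$ degree $\alpha_j$ in $\BV(M)=\BV(\oplus_jM_j)$. Suppose that $\BV(M_i)$ is finite-dimensional. Put $a_{ii}=2$ and, for $j\neq i$, let $-a_{ij}$ be the largest $d$ with $(\ad M_i)^d(M_j)\neq0$. The reflected tuple and the reflection are
\[
R_i(M)_i=M_i^*,\qquad R_i(M)_j=(\ad M_i)^{-a_{ij}}(M_j)\ \ (j\neq i),\qquad s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i.
\]
We need two results from \cite{AHS} and \cite[Chapter 13]{HS}.

\begin{enumerate}
\item[(R1)] For a weight $\lambda$, the subobject $Z=\ad\BV(V)(\lambda)$ of $\BV(V\oplus\lambda)$ is a simple $\D$-module of highest weight $\lambda$, so $Z\simeq\fL(\lambda)$. Moreover $\BV(V\oplus\lambda)\simeq\BV(Z)\ot\BV(V)$ as graded objects of $\cC$. See also \cite{AA}.
\item[(R2)] There is a graded object $\mathcal K$ with $\BV(M)\simeq\mathcal K\ot\BV(M_i)$ and $\BV(R_i(M))\simeq\mathcal K\ot\BV(M_i^*)$, where in the second isomorphism the degrees of $\mathcal K$ are changed by $s_i$. Thus
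\[
\frac{\ch\BV(R_i(M))}{\ch\BV(M_i^*)}=s_i\left(\frac{\ch\BV(M)}{\ch\BV(M_i)}\right).
\]
\end{enumerate}

\subsection{Azumaya algebras}\label{subsec:azumaya}
Let $S$ be an algebra in $\cC$ and ${}_S\cC_S$ the category of $S$-bimodules in $\cC$. There are two tensor functors $\alpha^\pm:\cC\to{}_S\cC_S$. Both send $X$ to the free right module $X\ot S$. The left action is defined by $c_{S,X}$ for $\alpha^+$, and by $c_{X,S}^{-1}$ for $\alpha^-$.

Suppose that $S$ is \emph{simple}, meaning that $0$ and $S\neq0$ are its only ideals in $\cC$. The Jacobson radical of $S$ is $G$-stable and $G$-graded, so it vanishes. Hence ${}_S\cC_S$ is a fusion category, and it has the same Frobenius--Perron dimension as $\cC$ \cite[\S7.16]{EGNO}. A surjective tensor functor between fusion categories of equal dimension is an equivalence \cite[\S6.3]{EGNO}.

The algebra $S$ is \emph{Azumaya} if $\alpha^+$ and $\alpha^-$ are equivalences. In that case
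\begin{equation}\label{eq:pi}
\pi_S=(\alpha^+)^{-1}\circ\alpha^-
\end{equation}
is a braided autoequivalence of $\cC$ \cite[\S\S4--5]{ENO}, \cite{DN}.

\section{Deformations and lowest weights}\label{sec:def}

Throughout this section $V$ is simple.

\begin{definition}\label{def:deformable}
We say that $V$ is \emph{deformable} if there are a connected graded Hopf algebra $\hB$ in $\cC$, generated by $\hB^1=V$, and a non-zero homogeneous element $z\in\hB$ which is central and primitive, such that $\ku z\simeq\varepsilon$ in $\cC$ and $\hB/z\hB=\BV(V)$.
\end{definition}

Write $\BV(V)=T(V)/J$. The object of \emph{minimal relations} is $J/(VJ+JV)$.

\begin{lemma}\label{le:criterion}
Suppose that $J$ is generated in degrees $\leq N$, and that $\varepsilon$ occurs among the minimal relations of degree $N$. Then $V$ is deformable.
\end{lemma}

\begin{proof}
The ideal $I$ generated by the elements of $J$ of degree $<N$ is a Hopf ideal. The image of $J^N$ in $T(V)/I$ consists of primitive elements. Write it as $\ku z\oplus R$ in $\cC$, with $\ku z\simeq\varepsilon$. Since $z$ braids trivially with everything, the elements $xz-zx$, $x\in V$, are primitive too. Let $\hB$ be the quotient of $T(V)/I$ by $R$ and by these elements. They have degree $N+1$, so $z\neq0$ in $\hB$. Clearly $\hB/z\hB=\BV(V)$.
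\end{proof}

From now on $V$ is deformable, and we consider the algebra in $\cC$
\[
A=\hB/(z-1)\hB.
\]
The coaction $\hB\to\BV\ot\hB$ sends $z$ to $1\ot z$. So it induces an algebra map $\rho:A\to\BV\ot A$ into the braided tensor product, which makes $A$ a $\BV$-comodule. Its component of degree one, $\partial:A\to V\ot A$, satisfies $\partial(x)=x\ot1$ for $x\in V$ and
\begin{equation}\label{eq:leibniz}
\partial(ab)=\partial(a)\,(1\ot b)+(1\ot a)\,\partial(b).
\end{equation}

\begin{lemma}\label{le:gr}
We have $\dim A=\dim\BV$ and $\ker\partial=\ku1$. Every non-zero subspace $I\subseteq A$ with $\partial(I)\subseteq V\ot I$ contains $1$.
\end{lemma}

\begin{proof}
In characteristic zero, the formula $\Delta(z^n)=\sum_j\binom njz^j\ot z^{n-j}$ shows that $z$ is not nilpotent. As $\hB$ is graded, $z-1$ is not invertible, and so $A\neq0$.

Filter $A$ by degree. Then $\gr A$ is a non-zero graded quotient of $\BV$, and $\partial$ lowers the filtration by one. The kernel of $\BV\to\gr A$ is therefore stable under $\partial$. A non-zero element of lowest degree in this kernel would have positive degree and be killed by $\partial$, which is impossible. Hence $\gr A=\BV$, and this gives the first two claims. For the last one, take an element of $I$ of lowest filtration degree.
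\end{proof}

\subsection{The two adjoint actions}
Let $M$ be an $A$-bimodule in $\cC$. Let $l:V\ot M\to M$ and $r:M\ot V\to M$ be the multiplications by the generators. We put
\[
\ad^+=l-r\circ c_{V,M},\qquad \ad^-=l-r\circ c_{M,V}^{-1},
\]
and denote by $M^\pm$ the largest subobject of $M$ annihilated by $V$ under $\ad^\pm$. Since $V$ generates $A$, a morphism $X\to M$ extends to a morphism of bimodules $\alpha^\pm(X)\to M$ exactly when its image lies in $M^\pm$. That is,
\begin{equation}\label{eq:adjunction}
\Hom_{A\text{-}A}(\alpha^\pm(X),M)\simeq\Hom_\cC(X,M^\pm).
\end{equation}
The same holds for any quotient algebra of $A$.

\begin{lemma}\label{le:adjoint}
Both $\ad^+$ and $\ad^-$ extend to actions of $\BV$ on $M$. In particular, $M^+\neq0$ and $M^-\neq0$ whenever $M\neq0$.
\end{lemma}

\begin{proof}
Regard $M$ as a $\hB$-bimodule. The adjoint action of the Hopf algebra $\hB$ restricts to $\ad^+$ on $V$. The primitive element $z$ acts by $m\mapsto zm-mz=0$, so the action factors through $\BV$.

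The algebra $\hB$ with comultiplication $c^{-1}\Delta$ is a Hopf algebra in $\cC$ with the inverse braiding, and $V$ and $z$ are still primitive. Its adjoint action restricts to $\ad^-$ on $V$, and again $z$ acts by zero.

The last claim holds because the augmentation ideal of $\BV$ is nilpotent.
\end{proof}

\begin{theorem}\label{teo:azumaya}
The algebra $A$ is simple and Azumaya in $\cC$. In particular, it is semisimple as an ordinary algebra.
\end{theorem}

\begin{proof}
Let $\fm$ be a maximal ideal of $A$ in $\cC$, and put $S=A/\fm$. Let $M$ be a simple $S$-bimodule. By Lemma \ref{le:adjoint} and \eqref{eq:adjunction}, $M$ is a quotient of $\alpha^+(M^+)$ and also of $\alpha^-(M^-)$. So both functors $\alpha^\pm:\cC\to{}_S\cC_S$ are surjective. By \S\ref{subsec:azumaya} they are equivalences, and $S$ is Azumaya. It remains to prove that $\fm=0$.

Let $\phi:A\to\BV\ot S$ be $\rho$ followed by the projection, and let $\overline\partial:\fm\to V\ot S$ be the restriction of its component of degree one. By \eqref{eq:leibniz}, $\overline\partial$ is a morphism of $A$-bimodules from $\fm$ to $\alpha^+(V)$. This bimodule is simple, because $V$ is simple and $\alpha^+$ is an equivalence. Hence $\overline\partial$ is zero or surjective.

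Suppose that it is surjective. Consider the nilpotent ideal $I=\BV^{\geq1}\ot S$ of $\BV\ot S$. We have $I^2=\BV^{\geq2}\ot S$. The subalgebra $\phi(A)$ maps onto $(\BV\ot S)/I=S$, and $\phi(\fm)$ maps onto $I/I^2=V\ot S$. Therefore $\phi$ is surjective. By Lemma \ref{le:gr},
\[
\dim\BV\cdot\dim S\leq\dim A=\dim\BV,
\]
so $S=\ku$. The morphism $V\to S=\varepsilon$ must then be zero. But then the image of $z$ in $S$ is $0$ and not $1$, a contradiction.

Hence $\overline\partial=0$, which means that $\partial(\fm)\subseteq V\ot\fm$. Since $1\notin\fm$, Lemma \ref{le:gr} gives $\fm=0$.
\end{proof}

\subsection{The lowest weight}
Let $\lambda$ be a weight. We identify the $A$-bimodule $\alpha^-(\lambda)$ with $A\ot\lambda$ through $c_{\lambda,A}$. Then $A$ acts on the left by multiplication, and on the right by $c_{\lambda,A}$ followed by multiplication.

\begin{lemma}\label{le:module}
The action $\ad^+$ and the coaction $\rho\ot\id$ make $A\ot\lambda$ a $\D$-module, in which $\ker e=1\ot\lambda$.
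\end{lemma}

\begin{proof}
Put $\fN=A\ot\lambda$, so that $f=l-r\,c_{V,\fN}$ and $e=\partial\ot\id$. The kernel of $e$ is given by Lemma \ref{le:gr}. By Lemma \ref{le:adjoint}, it only remains to check \eqref{eq:cross}. From \eqref{eq:leibniz} we get
\[
e\,l=\id+(\id\ot l)(c_{V,V}\ot\id)(\id\ot e),\qquad e\,r=c_{\fN,V}+(\id\ot r)(e\ot\id).
\]
The naturality of the braiding gives
\[
(e\ot\id)\,c_{V,\fN}=(\id\ot c_{V,\fN})(c_{V,V}\ot\id)(\id\ot e).
\]
Compose the formula for $e\,r$ with $c_{V,\fN}$ and subtract it from the formula for $e\,l$. The result is \eqref{eq:cross}.
\end{proof}

\begin{remark}\label{rem:dualverma}
Lemma \ref{le:module} also holds with $\BV$ in place of $A$, by the same proof and with no deformability assumption. Every simple submodule of $\BV\ot\lambda$ meets $\ker e$, so $1\ot\lambda$ generates a copy of $\fL(\lambda)$. If $\lambda$ is a linear character of $G$ placed in trivial $G$-degree, and $x\in V$ has $G$-degree $g$, then
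\begin{equation}\label{eq:scalar}
f(x\ot b)=xb-\lambda(g)\,(g\cdot b)\,x,\qquad b\in\BV.
\end{equation}
\end{remark}

\begin{theorem}\label{teo:lowest}
Let $V$ be simple and deformable, and let $\pi=\pi_A$ be the braided autoequivalence \eqref{eq:pi}. Then $\overline\lambda\simeq\pi(\lambda)$ for every weight $\lambda$. Moreover, $\pi(V)\simeq V^*$.
\end{theorem}

\begin{proof}
Let $\fN=A\ot\lambda$. For every $X\in\cC$, \eqref{eq:adjunction} and Theorem \ref{teo:azumaya} give
\[
\Hom_\cC(X,\fN^f)\simeq\Hom_{A\text{-}A}(\alpha^+(X),\alpha^-(\lambda))\simeq\Hom_\cC(X,\pi(\lambda)).
\]
Hence $\fN^f\simeq\pi(\lambda)$. Choose a simple submodule $\fL(\mu)\subseteq\fN$. Then $\mu\subseteq\ker e\simeq\lambda$ and $\overline\mu\subseteq\fN^f\simeq\pi(\lambda)$. So $\mu=\lambda$ and $\overline\lambda\simeq\pi(\lambda)$.

Now take $\lambda=\varepsilon$. In the $\D$-module $A$ we have $\ker e=A^f=\ku1$, and this is a submodule. Let $\fN'=A/\ku1$. An element of the kernel of $e$ on $\fN'$ is represented by some $a\in A$ with $e(a)\in V\ot\ku1$, and $a\mapsto e(a)$ embeds this kernel in $V$. Likewise, $a\mapsto f(-\ot a)$ embeds $(\fN')^f$ in $V^*$. A simple submodule of $\fN'$ therefore has highest weight $V$ and lowest weight $V^*$. By the first part, $\pi(V)\simeq V^*$.
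\end{proof}

\section{Graded characters and the Weyl group}\label{sec:char}

We return to $V=V_1\oplus\dots\oplus V_\theta$ and assume that every $V_i$ is deformable. Let $\pi_i$ be the autoequivalence that Theorem \ref{teo:lowest} attaches to $V_i$, and let $N_i$ be the maximal degree of $\BV(V_i)$. For a weight $\lambda$, let $\fL_i(\lambda)$ be the simple module of highest weight $\lambda$ over the double of $\BV(V_i)\#\ku G$. We denote its maximal degree by $n_i(\lambda)$.

Let $W=\langle s_1,\dots,s_\theta\rangle\subseteq\mathrm{GL}(\Z^\theta)$ be the Weyl group of the generalized Cartan matrix $(a_{ij})$ of the tuple $(V_1,\dots,V_\theta)$. We define ring automorphisms of $K[\Z^\theta]$ by
\[
\tau_i(\mu\,t^\beta)=\pi_i(\mu)\,t^{s_i\beta}.
\]

\begin{lemma}\label{le:tau}
For all $i$ and all $\lambda\in\Lambda$,
\[
\tau_i\bigl(\ch\fL(\lambda)\bigr)=t^{-n_i(\lambda)\alpha_i}\,\ch\fL(\lambda),\qquad
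\tau_i\bigl(\ch\BV\bigr)=\lambda_{V_i}^*\,t^{-N_i\alpha_i}\,\ch\BV.
\]
\end{lemma}

\begin{proof}
Consider the tuple $M=(M_0,M_1,\dots,M_\theta)=(\lambda,V_1,\dots,V_\theta)$. Let $j\neq i$. By (R1) applied to $V_i$, we have $(\ad M_i)^d(M_j)\simeq\fL_i(M_j)_d$. Thus $a_{ij}=-n_i(M_j)$, and $R_i(M)_j$ is the lowest weight of $\fL_i(M_j)$. Theorem \ref{teo:lowest} now gives
\[
R_i(M)_j\simeq\pi_i(M_j)\qquad\text{for all } j,\text{ including } j=i.
\]
A braided autoequivalence commutes with the formation of Nichols algebras. So (R2) says that the series $F=\ch\BV(M)/\ch\BV(V_i)$ satisfies $\pi_i(F)=s_i(F)$. In other words, $F$ is fixed by $\tau_i$, which we extend by $s_i(\alpha_0)=\alpha_0+n_i(\lambda)\alpha_i$.

Put $\kappa=\ch\BV/\ch\BV(V_i)$. This is a polynomial with constant term $1$, so it is not a zero divisor. By (R1),
\[
F=\kappa\,\bigl(1+t^{\alpha_0}\ch\fL(\lambda)+\cdots\bigr),
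\]
where the omitted terms have degree at least two in $\alpha_0$. The automorphism $\tau_i$ preserves the degree in $\alpha_0$. In degree zero we obtain $\tau_i(\kappa)=\kappa$. In degree one we then obtain the first identity.

Finally, $\pi_i(V_i)\simeq V_i^*$ and \eqref{eq:poincare} give $\tau_i(\ch\BV(V_i))=\lambda_{V_i}^*t^{-N_i\alpha_i}\ch\BV(V_i)$. Multiplying by $\kappa$, we get the second identity.
\end{proof}

For each $w\in W$ we choose an expression $w=s_{i_1}\cdots s_{i_r}$, and we set $\pi_w=\pi_{i_1}\cdots\pi_{i_r}$ and $\tau_w=\tau_{i_1}\cdots\tau_{i_r}$. The next theorem contains (II) and (III).

\begin{theorem}\label{teo:main}
Assume that every simple summand of $V$ is deformable.
\begin{enumerate}[label=(\roman*)]
\item The group $W$ is finite.
\item For each $w\in W$ and $\lambda\in\Lambda$ there is $\gamma\in\Z^\theta$ such that
\[
\fL(\lambda)_{w\beta+\gamma}\simeq\pi_w\bigl(\fL(\lambda)_\beta\bigr)\qquad\text{for all }\beta\in\Z^\theta.
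\]
The permutation of $\Lambda$ induced by $\pi_w$ does not depend on the chosen expression. Thus $W$ acts on $\Lambda$.
\item Let $w_0$ be the longest element of $W$ and $\pi=\pi_{w_0}$. Then
\[
\fL(\lambda)_{b_\lambda-d}\simeq\pi\bigl(\fL(\lambda)_d\bigr)\qquad\text{for all }\lambda\in\Lambda,\ d\in\Z.
\]
In particular, $\overline\lambda\simeq\pi(\lambda)$ and the Hilbert series of $\fL(\lambda)$ is palindromic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\Omega\subset\Z^\theta$ be the set of degrees occurring in $\BV$. It is finite and contains $0,\alpha_1,\dots,\alpha_\theta$. By Lemma \ref{le:tau}, $s_i(\Omega)$ is a translate of $\Omega$. So $W$ permutes the finite set $\Omega-\Omega$, which spans $\Z^\theta$.

(ii) Iterating Lemma \ref{le:tau}, we find $\gamma$ with
\begin{equation}\label{eq:tauw}
\tau_w\bigl(\ch\fL(\lambda)\bigr)=t^{-\gamma}\,\ch\fL(\lambda).
\end{equation}
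The coefficients of $t^{w\beta}$ give the stated isomorphism. The translation by $\gamma$ carries the image under $w$ of the set of degrees of $\fL(\lambda)$ onto that same finite set. Hence $\gamma$ depends only on $w$ and $\lambda$, and so does $\pi_w(\lambda)\simeq\fL(\lambda)_\gamma$.

(iii) The element $w_0$ sends every simple root to the negative of a simple root, so it changes the sign of the total degree. Specializing \eqref{eq:tauw} to the total degree, we obtain
\[
\sum_d\pi\bigl(\fL(\lambda)_d\bigr)\,t^{-d}=t^{-m}\sum_d\fL(\lambda)_d\,t^d
\]
for some integer $m$. The terms of highest degree show that $m=b_\lambda$. This proves the isomorphism. The case $d=0$ gives the lowest weight, and the palindromicity follows because $\pi$ preserves dimensions.
\end{proof}

\subsection{Verma and projective modules}
Put $s_i\cdot\lambda=\lambda_{V_i}^*\ot\pi_i(\lambda)$. Since $\ch\fM(\lambda)=\lambda\,\ch\BV$, Lemma \ref{le:tau} gives
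\begin{equation}\label{eq:dot}
\tau_i\bigl(\ch\fM(\lambda)\bigr)=t^{-N_i\alpha_i}\,\ch\fM(s_i\cdot\lambda).
\end{equation}
By Theorem \ref{teo:main}(ii), $\tau_w$ depends only on $w$. A Verma character, known up to a shift, determines its highest weight. Hence \eqref{eq:dot} extends to an action of $W$ on $\Lambda$, the \emph{dot action}. Comparing the terms of highest total degree for $w_0$, we see that $w_0\cdot\lambda=\lambda_V^*\ot\pi(\lambda)$.

\begin{cor}\label{cor:proj}
Under the hypothesis of Theorem \ref{teo:main}, for all $\lambda,\mu\in\Lambda$ and $w\in W$,
\[
[\fM(w\cdot\lambda):\fL(\mu)]=[\fM(\lambda):\fL(\mu)],\qquad
[\fP(\mu):\fM(w\cdot\lambda)]=[\fP(\mu):\fM(\lambda)].
\]
Moreover, $\fP(\mu)$ is the injective hull of $\fM(w_0\cdot\mu)$, and $\fP(\mu)^*\simeq\fP(\pi(\mu)^*)$.
\end{cor}

\begin{proof}
Apply $\tau_i$ to \eqref{eq:decomp}, using \eqref{eq:dot} and Lemma \ref{le:tau}. The uniqueness of the coefficients gives
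\[
p_{s_i\cdot\lambda,\,\mu}=t^{(N_i-n_i(\mu))\alpha_i}\,s_i(p_{\lambda,\mu}).
\]
The first equality follows on evaluating at $t=1$, and the second by the BGG Reciprocity. The last claims follow from $\overline\mu\simeq\pi(\mu)$ and the results of \cite{V1} recalled in Section \ref{sec:prelim}.
\end{proof}

\section{Examples}\label{sec:ex}

The presentations of the Nichols algebras used below are known; see \cite{AG,GV} and the tables in \cite{AFGV}.

\subsection{A counterexample}
Let $G=\Sn_3\times C_3$ with $C_3=\langle\gamma\rangle$. Let $V$ have a basis $x_s$ indexed by the transpositions, where $x_s$ has $G$-degree $g_s=(s,\gamma)$ and
\[
(h,\gamma^j)\cdot x_s=\sgn(h)\,x_{hsh^{-1}}.
\]
Then $V$ is simple and its support generates $G$. Its Nichols algebra is $\FK_3$, with Hilbert series $1+3t+4t^2+3t^3+t^4$. Let $\omega$ be a primitive third root of unity. Let $\lambda$ be the character $(h,\gamma^j)\mapsto\sgn(h)\,\omega^j$, placed in trivial $G$-degree. Thus $\lambda(g_s)=-\omega$.

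\begin{theorem}\label{teo:counter}
The Hilbert series of $\fL(\lambda)$ is $1+3t+2t^2$. Hence the answer to {\rm(A)} and {\rm(B)} is negative for this $V$ and $G$.
\end{theorem}

\begin{proof}
We realize $\fL(\lambda)$ inside $\BV$ as in Remark \ref{rem:dualverma}, so that
\[
f(x_s\ot b)=x_sb+\omega\,(g_s\cdot b)\,x_s.
\]
Then $\fL(\lambda)_1=V$, and $\fL(\lambda)_2$ is the image of $\id+\omega c$ on $\BV^2=(V\ot V)/\ker(\id+c)$. The braiding acts by $-1$ on the tensors $x_s\ot x_s$. The six other basic tensors form two orbits, and on each of them $-c$ acts as a $3$-cycle. So $c$ has eigenvalues $-\omega$ and $-\omega^2$ on $\BV^2$, each with multiplicity two. Therefore $\dim\fL(\lambda)_2=2$.

Suppose that $\fL(\lambda)_3\neq0$. By \eqref{eq:poincare} the object $\BV^3$ is simple, so $\fL(\lambda)_3=\BV^3$. Choose a monomial $b\in\BV^3$ and an $s$ with $x_sb\neq0$. The algebra $\BV$ is defined over $\mathbb Q$ and $\dim\BV^4=1$, so $(g_s\cdot b)x_s$ is a rational multiple of $x_sb$. Hence $f(x_s\ot b)\neq0$. The projection $\fM(\lambda)\to\fL(\lambda)$ is then non-zero in degree $n_{top}$, and so it is injective. This contradicts $\dim\fL(\lambda)_2=2$.

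Thus $\fL(\lambda)_3=0$. Finally, $\dim\overline\lambda=2\neq\dim\lambda$, so no tensor autoequivalence sends $\lambda$ to $\overline\lambda$.
\end{proof}

Through (R1), these dimensions can also be read off from the rank two Nichols algebra of dimension $10368$ in \cite{HV1}.

\subsection{The symmetric groups}
Let $G=\Sn_n$ with $3\leq n\leq5$. Let $V$ be supported on the transpositions and induced from a linear character of the centralizer of $(12)$ with value $-1$ at $(12)$. There is one such $V$ for $n=3$, and there are two for each of $n=4,5$. Their Nichols algebras are quadratic, of dimensions $12$, $576$ and $8294400$, and they include the algebras $\FK_n$.

The group permutes a homogeneous basis $(x_s)$ up to signs. So $\sum_sx_s\ot x_s$ is an invariant relation of trivial $G$-degree. By Lemma \ref{le:criterion}, $V$ is deformable.

The same holds for the third quadratic Nichols algebra of dimension $576$ over $\Sn_4$. There $V$ is supported on the $4$-cycles, $h\cdot x_g=\sgn(h)x_{hgh^{-1}}$, and the invariant relation is $\sum_gx_g\ot x_{g^{-1}}$. Hence Theorem \ref{teo:main} applies in these six cases.

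For $n=3$ we have $\lambda_V=\varepsilon$, and $\pi$ interchanges the weights denoted $(e,\rho)$ and $(\tau,0)$ in \cite{PV}. So Corollary \ref{cor:proj} explains why $\fM(e,\rho)$ and $\fM(\tau,0)$ have the same composition factors. For $n=5$ the autoequivalence is trivial.

\begin{cor}\label{cor:FK5}
For both Nichols algebras of dimension $8294400$ over $\Sn_5$, we have $\fL(\lambda)_{b_\lambda-d}\simeq\fL(\lambda)_d$ for all $\lambda$ and $d$. In particular, $\overline\lambda=\lambda$ and $\fP(\lambda)^*\simeq\fP(\lambda^*)$.
\end{cor}

\begin{proof}
The group $\Sn_5$ has no non-trivial abelian normal subgroup and no outer automorphism. By \cite{NR}, the braided autoequivalences of $\cC$ therefore form the group $H^2(\Sn_5,\ku^\times)\simeq\Z/2$. Its non-trivial element multiplies a representation of the centralizer of $g$ by the character that sends $h$ to the commutator of lifts of $g$ and $h$ in the Schur cover. Lifts of disjoint transpositions anticommute, so this element does not fix $V$. On the other hand, $\pi(V)\simeq V^*\simeq V$ by Theorem \ref{teo:lowest}. Hence $\pi\simeq\id$.
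\end{proof}

\subsection{Affine racks}\label{subsec:affine}
Let $(r,a,m)$ be one of
\[
(4,\omega,6),\quad(5,2,4),\quad(5,3,4),\quad(7,3,6),\quad(7,5,6),
\]
where in the first case $\omega$ denotes a generator of $\F_4^\times$. Let $G=\F_r\rtimes C_m$, where the generator $\gamma$ of $C_m$ acts by multiplication by $a$. Let $\epsilon$ be the character of $G$ with $\epsilon(\gamma)=-1$. Let $V$ have a basis $x_g$ indexed by the conjugates of $\gamma$, where $x_g$ has $G$-degree $g$ and $h\cdot x_g=\epsilon(h)\,x_{hgh^{-1}}$. The Nichols algebra has dimension $72$, $1280$ or $326592$, according as $r=4$, $5$ or $7$. Its minimal relations are quadratic, except for a single one of degree $m$. We must determine the weight of that relation.

\begin{lemma}\label{le:steinberg}
The Verma module $\fM(\epsilon)$ is simple. Consequently, $\epsilon$ does not occur among the minimal relations of $\BV$.
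\end{lemma}

\begin{proof}
Let $H=\BV\#\ku G$, with antipode $\cS$. Consider the right action of $H$ on itself given by $y\triangleleft h=\cS(h_{(2)})\,y\,h_{(1)}$. For $b\in\BV$ and $h\in G$, using \eqref{eq:scalar} with $\lambda=\epsilon$,
\[
b\triangleleft h=h^{-1}\cdot b,\qquad b\triangleleft x_g=b\,x_g+x_g\,(g^{-1}\cdot b)=f\bigl(x_g\ot g^{-1}\cdot b\bigr).
\]
So the subspace $\fL(\epsilon)\subseteq\BV$ of Remark \ref{rem:dualverma} is stable under $\triangleleft$.

Let $0\neq x_{top}\in\BV^{n_{top}}$. Then $\Theta=(\sum_{h\in G}h)\,x_{top}$ is a left integral of $H$. Let $\nu$ be the right integral of $H^*$ with $\nu(\Theta)=1$. Radford's trace formula \cite[\S10.4]{R}, applied to the identity of $H$, gives
\[
\dim H=\nu\bigl(\cS(\Theta_{(2)})\,\Theta_{(1)}\bigr)=\nu(1\triangleleft\Theta)=|G|\,\nu(1\triangleleft x_{top}).
\]
Hence $1\triangleleft x_{top}$ is a non-zero element of $\fL(\epsilon)$ of degree $n_{top}$. So $\fM(\epsilon)\to\fL(\epsilon)$ is injective, and $\fM(\epsilon)$ is simple.

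The multiplication $\BV\ot V\to\BV$ is a morphism of $\D$-modules $\fM(V)\to\fM(\varepsilon)$. Its kernel $\fN=J/JV$ satisfies $\fN/V\fN\simeq J/(VJ+JV)$. Suppose that $\epsilon$ occurs in this quotient. The functor $\fN\mapsto\fN/V\fN$ is right exact and sends $\fL(\mu)$ to $\mu$. So $\fL(\epsilon)=\fM(\epsilon)$ is a composition factor of $\fM(V)$. Being projective and injective, it is a direct summand. This is impossible, because $\fM(V)$ is indecomposable and has larger dimension.
\end{proof}

\begin{cor}\label{cor:affine}
In the five cases above, $V$ is deformable.
\end{cor}

\begin{proof}
The minimal relation of degree $m$ spans a one-dimensional weight. Its $G$-degree is central and maps to $\gamma^m=1$ in $C_m$. Since $\F_r$ meets the center of $G$ trivially, the $G$-degree is trivial. The braiding and the action of $G$ are defined over $\mathbb Q$. So $G$ acts on the relation by a rational character, which is $\varepsilon$ or $\epsilon$. Lemma \ref{le:steinberg} excludes $\epsilon$, and Lemma \ref{le:criterion} applies.
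\end{proof}

For $r=4$, Theorem \ref{teo:main} now gives the positive answers to (A) and (B) that were computed in \cite{FG}. For $r=5$ and $r=7$ it gives the first answers.

\begin{remark}\label{rem:5184}
In characteristic zero, the list of known examples over indecomposable racks has one further member, of dimension $5184$ \cite{HLV}. Its relations have degrees $2$ and $3$, except for a single one of degree $6$. Theorem \ref{teo:main} applies to any realization in which that relation has trivial weight. We have not checked whether such a realization exists.
\end{remark}

\subsection{Higher rank}
Let $V_i=\ku x_i$ be one-dimensional, with self-braiding of order $N>1$. It is deformable whenever $V_i^{\ot N}\simeq\varepsilon$, as one sees by taking $\hB=\ku[x_i]$. This covers the Taft algebras and the doubles of the small quantum Borel algebras in their usual realizations.

For a non-abelian example, let $G=(\F_4\rtimes C_6)\times\langle\delta\rangle$, where $\delta$ has order $6$, and let $\xi$ be a primitive sixth root of unity. Let $V_1$ be the module of \S\ref{subsec:affine} with $r=4$, on which $\delta$ acts trivially. Let $V_2=\ku v$, where $v$ has $G$-degree $\delta$, $\delta\cdot v=\xi v$ and $\gamma\cdot v=\xi^{-1}v$. Then $\BV(V_1\oplus V_2)$ is the Nichols algebra of dimension $80621568$ in \cite{HV1}, whose root system has type $G_2$. The summand $V_1$ is deformable by Corollary \ref{cor:affine}, and $V_2^{\ot6}\simeq\varepsilon$. Hence (A) and (B) have positive answers for its double. The characters of its simple modules, and the standard filtrations of its projective modules, have the symmetry of the Weyl group of type $G_2$.

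\end{document}
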